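\documentclass[12pt]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\addtokomafont{section}{\rmfamily}
\addtokomafont{subsection}{\rmfamily}
\addtokomafont{paragraph}{\rmfamily}

\swapnumbers
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{prop}[satz]{Proposition}
\theoremstyle{definition}
\newtheorem{bem}[satz]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
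\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\Delta_{\mathrm{L}}}
\newcommand{\eps}{\varepsilon}

\title{\rmfamily The Lichnerowicz Laplacian on normal homogeneous spaces as a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We write the Lichnerowicz Laplacian of a normal homogeneous space as a sum of squares. This yields a formula in terms of Casimir operators, which corrects a sign in a formula of Schwahn. From it we prove by hand the stability, or semistability, of every standard Einstein metric for which Schwahn obtained this conclusion by computer. The same proof applies to infinitely many members of each of eleven families.
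\end{abstract}

\section{Introduction}
\label{sec:intro}

The Laplacian $\LL=\nabla^\ast\nabla+\K(R)$ defined by Lichnerowicz in 1961 \cite{Lic} extends the Hodge Laplacian to tensor fields of every type. On symmetric $2$-tensors it governs the Einstein--Hilbert functional near a critical point. Indeed, if $(M,g)$ is compact with $\Ric=Eg$, then the second variation of the functional along a trace-free and divergence-free tensor $h$ (a \emph{tt-tensor}) is $-\frac12(\LL h-2Eh,h)_{L^2}$, see \cite{B87}. One calls $g$ \emph{stable} if $\LL>2E$ on tt-tensors, and \emph{semistable} if $\LL\geq2E$ there.

Koiso \cite{Koiso80} studied this condition on compact symmetric spaces, where $\LL$ is a Casimir operator. The next class to consider consists of the non-symmetric spaces $G/H$ with $G$ compact and simple whose standard metric is Einstein. They were classified by Wolf \cite{Wolf68} in the isotropy irreducible case and by Wang and Ziller \cite{WZ85} otherwise. E.~Lauret, J.~Lauret and Will \cite{L2,LL} examined their \emph{$G$-stability}, for which only invariant tensors are tested. The first stable example among them other than a round sphere was $\mathrm{E}_7/\mathrm{PSO}(8)$, due to Schwahn, Semmelmann and Weingart \cite{SSW22}.

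Schwahn \cite{S} then gave a Casimir formula for $\LL$, derived two estimates, and ran an algorithm based on them on one space at a time. His tables contain 112 stable and 4 semistable spaces. (His introduction counts 107 in total; the count is rectified in \cite{LT}.) We know of no other proof of this result. Here we replace the algorithm by a short argument.

\begin{satz}
\label{main}
Let $M=G/H$ be one of the simply connected spaces in Tables~\ref{tab:class} and~\ref{tab:exc}, with its standard metric. Then $\LL>2E$ on all trace-free symmetric $2$-tensors, except that for $\e_6/3\su(2)$ and $\so(2n)/\R^n$ we assert $\LL\geq2E$.
\end{satz}

These tables include all 116 spaces, and the exceptions are only claimed to be semistable in \cite{S} as well. In contrast to \cite{S}, the parameters of the families are not bounded above.

One point must be made at the outset. The formula \cite[Cor.~3.5]{S} contains a sign error and is false as stated, as is the refined estimate derived from it (Remark~\ref{sign}). What we prove is the corrected formula, Corollary~\ref{einstein}. Theorem~\ref{main} shows that the list of stable spaces is nevertheless right.

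The corrected formula is an instance of the parallelogram law, and each of its three Casimir terms has a positive sign. Hence no upper bounds for Casimir operators are needed, and no tensor products have to be decomposed mode by mode. After the preliminaries in Sec.~\ref{sec:prelim}, we prove the formula and two estimates in Sec.~\ref{sec:estimates}. With the few constants collected in Sec.~\ref{sec:casimir}, they leave only one nontrivial Fourier mode open when $G$ is classical. A trace computation settles that mode in Sec.~\ref{sec:critical}, and Sec.~\ref{sec:results} goes through the tables.

The device of regarding tensors on $\m$ as tensors on $\g$ comes from \cite{SSW22} and \cite{S}; the latter credits Weingart with the inspiration for its formula. Restricting attention to modules with an $H$-fixed vector is also a step of the algorithm in \cite{S}. On invariant tensors our estimate is essentially a criterion of \cite{LL}. For the invariant tensors on four spaces and on $\so(2n)/\R^n$ we quote \cite{L2,LL}. We use no result of \cite{S}.

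\section{Preliminaries}
\label{sec:prelim}

\subsection{The Lichnerowicz Laplacian}

Let $(e_i)$ be an orthonormal frame. On a symmetric $p$-tensor $h$, the curvature term of $\LL$ is determined by
\begin{equation}
(\K(R)h)(X,\ldots,X)=p\,h(\Ric X,X,\ldots,X)-p(p-1)\sum_ih(R(e_i,X)X,e_i,X,\ldots,X).\label{K}
\end{equation}
The operator $\LL$ preserves trace-free tensors. On the unit sphere $S^n$, \eqref{K} gives $\K(R)=2n$ on trace-free symmetric $2$-tensors, while $2E=2n-2$. So $\LL>2E$ there.

\subsection{Normal homogeneous spaces}

Let $G$ be compact, $Q$ an invariant inner product on $\g$, and $\g=\h\oplus\m$ an orthogonal decomposition. The restriction of $Q$ to $\m$ defines a \emph{normal} metric on $G/H$. It is called \emph{standard} if $Q$ is minus the Killing form. Fix orthonormal bases $(z_a)$ of $\h$ and $(e_i)$ of $\m$, and put $\A_i=\pr_\m\circ\ad(e_i)|_\m\in\so(\m)$. We let endomorphisms act on tensors as derivations, writing $B_\ast$ or $\Der_B$.

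Symmetric $p$-tensor fields correspond to $H$-equivariant maps $f:G\to\Sym^p\m$. If elements of $\g$ act on $f$ as left-invariant vector fields, the Levi-Civita connection and its curvature are given by
\begin{equation}
\nabla_{e_i}f=e_if+\tfrac12\A_{i\ast}f,\qquad g(R(Y,X)X,Y)=|[X,Y]_\h|^2+\tfrac14|[X,Y]_\m|^2,\label{geom}
\end{equation}
see \cite[Ch.~7]{B87}.

\subsection{Casimir operators}

The Casimir operator of a $\g$-module $U$ is $\Cas^\g_U=-\sum X_\alpha^2$, summed over a $Q$-orthonormal basis of $\g$. We define $\Cas^\h$ using $Q|_\h$. Both are nonnegative. On the irreducible module $V_\gamma$ of highest weight $\gamma$, the operator $\Cas^\g$ is the constant $\Cas_\gamma=\langle\gamma,\gamma+2\delta_\g\rangle$, where $\delta_\g$ is half the sum of the positive roots. This constant increases with $\gamma$ in the dominance order, and $\Cas_{\gamma+\gamma'}\geq\Cas_\gamma+\Cas_{\gamma'}$.

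For the standard metric $\Cas^\g_\g=1$. This metric is Einstein precisely if $\Cas^\h_\m$ is a constant $c$, and then $2E=\frac12+c$ \cite{WZ85}.

Put $\eps=\dim\h/\dim\g$. If $\g$ is simple, every trace form is a multiple of $Q$, so $\tr\Cas^\h_U=\eps\tr\Cas^\g_U$. In particular
\begin{equation}
\Cas^\h_U=\eps\Cas^\g_U\qquad\text{if $U$ is irreducible under $H$.}\label{trace}
\end{equation}

\subsection{Harmonic analysis on homogeneous spaces}

From now on all modules are complexified. Let $\ell$ and $r$ be the left and right regular representations of $G$. Both have the Laplacian of $G$ as their Casimir operator. A map $f:G\to\Sym^p\m\subset\Sym^p\g$ is $H$-equivariant exactly if $H$ fixes it in the representation $r\otimes\Ad$.

By the Peter--Weyl theorem, the maps $f(x)=F(x^{-1}v)$ with $v\in V_\gamma$ and $F\in\Hom_H(V_\gamma,\Sym^p\m)$ span a dense space of tensor fields. We call $\gamma$ the \emph{Fourier mode} and $F$ the \emph{Fourier coefficient}. Invariant operators such as $\LL$ act on $F$ alone, so their spectra can be bounded one mode at a time. On Fourier coefficients, $r\otimes\Ad$ is the natural action of $G$ on $\Hom(V_\gamma,\Sym^p\g)$. We give this space the Hilbert--Schmidt norm.

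An irreducible $G$-module is \emph{spherical} if it contains a nonzero $H$-fixed vector.

\section{Formulas and estimates for the Lichnerowicz Laplacian}
\label{sec:estimates}

We start with the curvature term. The following identity is \cite[Cor.~3.2]{SSW22}, for which we give a shorter proof.

\begin{lem}
\label{curv}
On $\Sym^p\m$ we have $\K(R)=\Cas^\h_{\Sym^p\m}-\frac14\sum_i\A_{i\ast}^2$.
\end{lem}
\begin{proof}
Let $B$ run through the skew endomorphisms $\ad(z_a)|_\m$ and $\frac12\A_i$. By invariance of $Q$, \eqref{geom} says that $g(R(Y,X)X,Y)=\sum_Bg(BX,Y)^2$. Thus $R(Y,X)X=\sum_Bg(BX,Y)BX$ and $\Ric=-\sum_BB^2$. Inserting this into \eqref{K} and comparing with
\[(B_\ast^2h)(X,\ldots,X)=p\,h(B^2X,X,\ldots,X)+p(p-1)\,h(BX,BX,X,\ldots,X),\]
we find $\K(R)=-\sum_BB_\ast^2$.
\end{proof}

\begin{satz}
\label{formula}
On the symmetric $p$-tensor fields of a normal homogeneous space,
\[2\LL=\Cas^\g_\ell+\Cas^\h_{\Sym^p\m}+\big(\pr_{\Sym^p\m}\Cas^\g_{r\otimes\Ad}-\Der_{\Cas^\h_\m}\big),\]
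and the operator in parentheses is nonnegative.
\end{satz}
\begin{proof}
All norms are those of $L^2(G)$. By \eqref{geom}, Lemma~\ref{curv} and the parallelogram law,
\begin{align*}
2(\LL f,f)&=2(\Cas^\h f,f)+2\sum_i\big(\|e_if+\tfrac12\A_{i\ast}f\|^2+\|\tfrac12\A_{i\ast}f\|^2\big)\\
&=2(\Cas^\h f,f)+\sum_i\|e_if\|^2+\sum_i\|e_if+\A_{i\ast}f\|^2.
\end{align*}
Equivariance gives $z_af=-\ad(z_a)_\ast f$. Hence
\[\sum_i\|e_if\|^2=(\Cas^\g_\ell f,f)-(\Cas^\h f,f),\qquad(\Cas^\g_{r\otimes\Ad}f,f)=\sum_i\|e_if+\ad(e_i)_\ast f\|^2.\]
The difference $\ad(e_i)_\ast f-\A_{i\ast}f\in\g^{\otimes p}$ is a sum of $p$ terms, obtained by applying $\pr_\h\circ\ad(e_i)$ to one factor of $f$. These terms are orthogonal to each other and to $\m^{\otimes p}$. Moreover $\sum_i|[e_i,X]_\h|^2=\sum_a|[z_a,X]|^2=g(\Cas^\h_\m X,X)$ for $X\in\m$. Therefore
\[(\Cas^\g_{r\otimes\Ad}f,f)=\sum_i\|e_if+\A_{i\ast}f\|^2+(\Der_{\Cas^\h_\m}f,f),\]
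and both claims follow.
\end{proof}

\begin{kor}
\label{einstein}
For a standard Einstein metric,
\[\LL=\tfrac12\Cas^\g_\ell+\tfrac12\pr_{\Sym^p\m}\Cas^\g_{r\otimes\Ad}+\tfrac12\Cas^\h_{\Sym^p\m}-pE+\tfrac p4.\]
\end{kor}

\begin{bem}
\label{sign}
In our notation, \cite[Cor.~3.5]{S} states that
\[\LL=\tfrac32\Cas^\g_\ell+\pr_{\Sym^p\m}\big(\Cas^\g_{\Sym^p\g}-\tfrac12\Cas^\g_{r\otimes\Ad}\big)-\tfrac32\Cas^\h_{\Sym^p\m}-pE+\tfrac p4.\]
To test this, take $G=\mathrm{SU}(2)$, $H$ trivial and $p=1$. Right-invariant vector fields are Killing, so $\LL=2E=\frac12$ on them. Their Fourier coefficient is the identity of $\g$. Corollary~\ref{einstein} gives $\frac12$, whereas the displayed formula gives $\frac52$, and the refined estimate \cite[Thm.~3.7]{S} claims $\LL\geq1$.

The error lies in \cite[Lem.~3.4]{S}. The action which expresses $H$-equivariance there has to be $r$. The canonical connection is then $+r_\ast(X)$, but it is used with a minus sign. Reversing the sign in that lemma leads to Corollary~\ref{einstein}. The crude estimate \cite[Thm.~3.6]{S} and the table entries marked SC are unaffected, while those marked SF rest on the refined estimate.
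\end{bem}

For the rest of the paper, $G$ is simple and simply connected, $H$ is connected, the metric is standard and Einstein, and $p=2$. For $F\in\Hom_H(V_\gamma,\Sym^2_0\m)$ with $|F|=1$, set
\[\Phi=2\langle\LL F,F\rangle-4E,\qquad\beta=\langle\Cas^\h\circ F,F\rangle=\langle F\circ\Cas^\h,F\rangle\geq0.\]
Our task is to show $\Phi>0$, or $\Phi\geq0$ in the semistable cases. Let $F^G$ be the orthogonal projection of $F$ to $\Hom_G(V_\gamma,\Sym^2_0\g)$.

\begin{satz}[Estimates]
\label{estimates}
Let $\Lambda$ be a lower bound for the Casimir constants of the nontrivial spherical summands of $\Hom(V_\gamma,\Sym^2_0\g)$. Then
\begin{align}
\Phi&\geq\Cas_\gamma+\beta-1-2c,\tag{A}\label{A}\\
\Phi&\geq\Cas_\gamma+\beta+\Lambda(1-|F^G|^2)-1-4c.\tag{B}\label{B}
\end{align}
\end{satz}
\begin{proof}
Since $4E=1+2c$, Theorem~\ref{formula} gives
\[\Phi=\Cas_\gamma+\beta+\big(\langle\Cas^\g F,F\rangle-2c\big)-1-2c,\]
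where the term in parentheses is nonnegative. This proves \eqref{A}. The $G$-isotypic components of $F\in\Hom(V_\gamma,\Sym^2_0\g)$ are fixed by $H$. So only spherical types occur, and $\langle\Cas^\g F,F\rangle\geq\Lambda(1-|F^G|^2)$.
\end{proof}

We call a nontrivial mode $\gamma$ \emph{quadratic} if $V_\gamma$ occurs in $\Sym^2_0\g$, and \emph{generic} otherwise. For generic modes and for the trivial mode we have $F^G=0$.

\section{Computation of Casimir eigenvalues}
\label{sec:casimir}

Let $\mu$ be the smallest Casimir constant in $\Sym^2_0\g$.

\paragraph{Classical algebras.}
Let $\g$ be $\so(N)$ or $\su(N)$ with $N\geq16$, or $\spp(28)$ with $N=56$. Let $V=\C^N$ be the defining module. The module $W$ in the following table is the summand of $\End V$ which contains the trace-free parts of all $XY+YX$ with $X,Y\in\g$. The table also defines $\Lambda_0$ and records the numbers $a=4\Cas^\g_V$ and $b=a-1-a/\dim\g$.
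\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
\g&W&\Cas^\g_W=\mu&\Lambda_0&a&b\\\hline
\so(N)&\Sym^2_0V&\frac N{N-2}&\frac{2(N-4)}{N-2}&\frac{2(N-1)}{N-2}&\frac{N+2}N\\
\su(N)&\g&1&\frac{2(N-1)}N&\frac{2(N^2-1)}{N^2}&\frac{N^2-4}{N^2}\\
\spp(28)&\Lambda^2_0V&\frac{28}{29}&\frac{54}{29}&\frac{57}{29}&\frac{27}{28}
\end{array}\]
Note that $\Lambda_0\geq\frac{12}7$. Call a module \emph{small} if it or its dual occurs in $V$, $V\otimes V$ or $V\otimes V^\ast$.

\begin{lem}
\label{small}
\begin{enumerate}
\item Every nontrivial irreducible module has Casimir constant $>0.49$. The constant is at least $\frac{15}{14}$ unless the module is small.
\item $W$ occurs once in $\Sym^2_0\g$, and the other summands have constant $\geq\Lambda_0$. The same bound holds for all nontrivial summands of $\Hom(W,\Sym^2_0\g)$ other than $\g$ and $W$.
\end{enumerate}
\end{lem}
\begin{proof}
In the three cases, the (primitive) $k$-th exterior power of $V$ has Casimir constant
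\[\frac{k(N-k)}{2(N-2)},\qquad\frac{k(N-k)(N+1)}{2N^2},\qquad\frac{k(N+2-k)}{2(N+2)}.\]
The spin modules have constant $\frac{N(N-1)}{16(N-2)}\geq\frac{15}{14}$. So the constant exceeds $0.49$ on $V$ and $V^\ast$, exceeds $0.9$ on their second exterior powers, and is at least $\frac{15}{14}$ on all other fundamental modules. The first claim follows by superadditivity.

For the second claim we use Weyl's decomposition of tensors \cite{FH}. Write highest weights in the usual coordinates, with sum zero for $\su(N)$, and define the \emph{degree} as the sum of the absolute values of the entries. Then $\Sym^2_0\g$ is the sum of $W$ and modules of degree $4$. The summands of $\Hom(W,\Sym^2_0\g)\subset(V\otimes V^\ast)^{\otimes3}$ have degree $0$, $2$, $4$ or $6$, and those of degree $2$ are $\g$ and $W$. A highest weight of degree $4$ or $6$ dominates $(1,1,1,1,0,\ldots,0)$, or $(1,1,0,\ldots,0,-1,-1)$ for $\su(N)$. That weight has constant $\Lambda_0$.
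\end{proof}

\paragraph{Exceptional algebras.}
The following data are standard \cite{MP}. Modules are named by their dimensions. The fourth column bounds the constants of all nontrivial irreducible modules other than $\g$, the minimal module and its dual.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
\g&\text{minimal module}&\text{its constant}&\text{others}&\Sym^2_0\g&\mu\\\hline
\e_6&27&\frac{13}{18}&\geq\frac{25}{18}&650\oplus2430&\frac32\\
\e_7&56&\frac{19}{24}&\geq\frac{35}{24}&1539\oplus7371&\frac{14}9\\
\e_8&248=\g&1&\geq\frac85&3875\oplus27000&\frac85
\end{array}\]
The module $27000$ has constant $\frac{31}{15}$.

\section{The critical Fourier mode}
\label{sec:critical}

Let $\g$ be one of the classical algebras above, and suppose that $V$ is irreducible under $H$. The delicate mode is $V_\gamma=W$. Here $\Hom_G(W,\Sym^2_0\g)$ is spanned by a single map $\iota$ of norm one, so $|F^G|=|\langle F,\iota\rangle|$. Since $F$ takes values in $\Sym^2\m$,
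\begin{equation}
|F^G|^2\leq\sigma:=|\pr_{\Sym^2\m}\circ\iota|^2.\label{overlap}
\end{equation}
The number $\sigma$ can be found without any branching rule.

\begin{lem}
\label{sigma}
$\displaystyle\sigma=(1-\eps)\Big(1-\frac{a\eps-c}b\Big)$.
\end{lem}
\begin{proof}
Let $j(X,Y)\in W$ be the trace-free part of $XY+YX$. Then $\iota$ is a multiple of the adjoint of $j$. So $\sigma$ is the quotient of $\sum_{i,k}|j(e_i,e_k)|^2$ by the same sum over an orthonormal basis of $\g$.

Use the norm $|A|^2=\tau\tr(A^\ast A)$ on $\End V$ which extends $Q$. Then $a=4\dim\g/(\tau N)$, so the scalar part of $XY+YX$ has squared norm $aQ(X,Y)^2/\dim\g$. As $YX=(XY)^\ast$, the parallelogram law gives
\[|j(X,Y)|^2=4|XY|^2-|[X,Y]|^2-\frac a{\dim\g}Q(X,Y)^2.\]
By \eqref{trace}, $-4\sum_ke_k^2=a(1-\eps)$ on $V$. Also $\sum_k|[e_i,e_k]|^2=1-c$. Hence for each $i$,
\[\sum_k|j(e_i,e_k)|^2=a(1-\eps)-(1-c)-\frac a{\dim\g}=b-(a\eps-c).\]
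The sum over a basis of $\g$ is computed in the same way with $\eps=c=0$, and equals $b\dim\g$. Since $\dim\m=(1-\eps)\dim\g$, the claim follows.
\end{proof}

\begin{prop}
\label{classical}
Suppose that $V$ is irreducible under $H$ and that one of the following holds.
\begin{enumerate}
\item $\g=\so(N)$ with $N\geq16$, and $t=\dim\h/N$ satisfies $c=\frac{2t}{N-2}$ and $4t(t+4)<N$.
\item $\g=\su(N)$ with $N\geq20$, the $H$-module $V$ is not self-dual, and $\frac N{N+1}c\leq\eps\leq c\leq\frac18$.
\item $\g=\spp(28)$ and $\h=\e_7$, so that $c=\frac5{58}$ and $\eps=\frac1{12}$.
\end{enumerate}
Then $\LL>2E$ on trace-free symmetric $2$-tensors.
\end{prop}
\begin{proof}
In all cases $c\leq\frac18$. In the first case this means $16t\leq N-2$, which follows from $N\geq16$ if $t\leq\frac78$ and from $N>16t+4t^2$ otherwise. By Schur's lemma, no nontrivial small module is spherical. Now Lemma~\ref{small} disposes of every mode but $W$:
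\begin{itemize}
\item for a generic mode, \eqref{B} gives $\Phi\geq0.49+\frac{15}{14}-\frac32>0$;
\item for the trivial mode, \eqref{B} gives $\Phi\geq\Lambda_0-\frac32>0$;
\item for a quadratic mode other than $W$, \eqref{A} gives $\Phi\geq\Lambda_0-\frac54>0$.
\end{itemize}
So let $V_\gamma=W$. Then \eqref{B} holds with $\Lambda=\Lambda_0$.

\emph{Case 1.} Here $\eps=\frac{2t}{N-1}$ and $a\eps=2c$. Lemma~\ref{sigma} gives
\[\sigma=\Big(1-\frac{2t}{N-1}\Big)\Big(1-\frac{2tN}{N^2-4}\Big)\leq\Big(1-\frac{2t}N\Big)^2.\]
By \eqref{B} and \eqref{overlap},
\[\frac{N-2}2\,\Phi\geq1+(N-4)(1-\sigma)-4t\geq1+4t\Big(1-\frac4N\Big)\Big(1-\frac tN\Big)-4t\geq1-\frac{4t(t+4)}N>0.\]

\emph{Case 2.} The lower bound on $\eps$ yields $(a\eps-c)/b\geq\frac N{N+2}c$. Hence $\sigma\leq(1-\frac{10}{11}c)^2\leq1-1.7c$. Take $\Lambda=1.9\leq\Lambda_0$ and put $s=\Lambda-4c\geq1.4$. Then \eqref{B} reads
\[\Phi\geq s+\beta-\Lambda|\langle F,\phi\rangle|^2,\qquad\phi=\pr_{\Sym^2\m}\circ\iota.\]
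Denote restrictions to the summands of $W=\h\oplus\m$ by subscripts. We have $\beta\geq c|F_\m|^2$. Since $\iota$ is a multiple of an isometric embedding, $|\phi_\h|^2\leq\eps\leq\frac18$. The Cauchy--Schwarz inequality with weights $s$ and $s+c$ gives
\[|\langle F,\phi\rangle|^2\leq\big(s+c|F_\m|^2\big)\Big(\frac{|\phi_\h|^2}s+\frac{|\phi_\m|^2}{s+c}\Big)\leq(s+\beta)\frac{\sigma+c/(8s)}{s+c}\leq(s+\beta)\frac{1-1.6c}{s+c}.\]
As $\Lambda(1-1.6c)=1.9-3.04c<s+c$, we obtain $\Phi>0$.

\emph{Case 3.} Here $W$ restricts to the irreducible module $1539$ of $\e_7$. So $\beta=\eps\mu=\frac7{87}$ by \eqref{trace}. By Schur's lemma no nontrivial summand of $W\otimes W$ is spherical, which excludes the highest weights $(1,1,1,1)$, $(2,1,1)$ and $(2,2)$. Every other highest weight of degree $4$ or $6$ dominates $(3,1)$ or $(1,1,1,1,1,1)$, whose constants are $2$ and $\frac{78}{29}$. We may thus take $\Lambda=2$. Lemma~\ref{sigma} gives $\sigma=\frac{220}{261}$, and
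\[\Phi\geq\frac{28}{29}+\frac7{87}+\frac{82}{261}-1-\frac{10}{29}=\frac4{261}>0.\qedhere\]
\end{proof}

\section{Results and discussion}
\label{sec:results}

\subsection{Setup and remarks}

Tables~\ref{tab:class} and~\ref{tab:exc} list the spaces of Theorem~\ref{main}, with the families numbered as in \cite{S}. The embeddings and the constants $c=2E-\frac12$ come from the classification \cite{Wolf68,WZ85}. In the orthogonal cases of Table~\ref{tab:class}, $V$ is the isotropy representation of a symmetric space, and $c=2\Cas^\h_V=\frac{2t}{N-2}$ \cite{WZ85}.\footnote{For the families VI and XV, the Einstein constants printed in \cite{S} deviate from this formula.}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccc}
No.&$\g$&$\h$&$V$&Condition&\\\hline\hline
I&$\su(N)$&$\su(n)$&$\Lambda^2\C^n$&$n\geq7$&$c=\frac4{n(n-2)}$\\
II&$\su(N)$&$\su(n)$&$\Sym^2\C^n$&$n\geq6$&$c=\frac4{n(n+2)}$\\
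III&$\su(N)$&$\su(k)\oplus\su(l)$&$\C^k\otimes\C^l$&$k=3$, $l\geq9$; or $k\geq4$, $l\geq5$&$c=\frac1{k^2}+\frac1{l^2}$\\
&$\su(27)$&$\e_6$&$27$&&$c=\frac19$\\\hline
&$\spp(28)$&$\e_7$&$56$&&$c=\frac5{58}$\\\hline
V&$\so(N)$&$\su(n)$&$\h$&$n\geq5$&$t=1$\\
VI&$\so(N)$&$\spp(n)$&$\Lambda^2_0\C^{2n}$&$n\geq5$&$t=\frac n{n-1}$\\
VII&$\so(N)$&$\spp(n)$&$\h$&$n\geq3$&$t=1$\\
IX&$\so(N)$&$\so(n)$&$\h$&$n\geq7$&$t=1$\\
X&$\so(N)$&$\so(n)$&$\Sym^2_0\C^n$&$n\geq6$&$t=\frac n{n+2}$\\
XV&$\so(N)$&$2\spp(n)$&$\C^{2n}\otimes\C^{2n}$&$n\geq3$&$t=\frac{2n+1}{2n}$\\
XVI&$\so(N)$&$2\so(n)$&$\C^n\otimes\C^n$&$n\geq4$&$t=\frac{n-1}n$\\
&$\so(N)$&$\f_4,\e_6,\e_7,\e_8$&$\h$&&$t=1$\\
&$\so(42)$&$\spp(4)$&$\Lambda^4_0\C^8$&&$t=\frac67$\\
&$\so(70)$&$\su(8)$&$\Lambda^4\C^8$&&$t=\frac9{10}$\\
&$\so(128)$&$\so(16)$&half-spin&&$t=\frac{15}{16}$\\\hline
\end{tabular}
\caption{Spaces defined by an irreducible $H$-module $V$ of dimension $N$.}
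\label{tab:class}
\end{table}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|p{4.2cm}|p{7.6cm}}
$\g$&Isotropy irreducible&Isotropy reducible\\\hline\hline
$\e_6$&$\su(3)\,[\frac19]$, \ $\g_2\,[\frac7{36}]$&$\R^6\,[\frac1{12}]$, \ $3\su(2)\,[\frac18]$\\\hline
$\e_7$&$\su(3)\,[\frac4{63}]$, \ $\g_2\oplus\spp(3)\,[\frac5{18}]$&$\R^7\,[\frac1{18}]$, \ $7\su(2)\,[\frac16]$, \ $\so(8)\,[\frac29]$\\\hline
$\e_8$&$\g_2\oplus\f_4\,[\frac4{15}]$, \ $\su(9)\,[\frac13]$, \ $\e_6\oplus\su(3)\,[\frac13]$&$\R^8\,[\frac1{30}]$, \ $\so(5)\,[\frac1{24}]$, \ $4\su(2)\,[\frac1{20}]$, \ $2\su(3)\,[\frac1{15}]$, \ $2\spp(2)\,[\frac1{12}]$, \ $8\su(2)\,[\frac1{10}]$, \ $4\su(3)\,[\frac2{15}]$, \ $\so(9)\subset\su(9)\,[\frac3{20}]$, \ $\so(9)\subset\so(16)\,[\frac3{20}]$, \ $2\su(5)\,[\frac15]$, \ $2\so(8)\,[\frac7{30}]$\\\hline
$\so(2n)$&&$\R^n\,[\frac1{2n-2}]$, \ $n\geq4$ (family XVIIa)\\\hline
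$\g_2$&$\su(3)$ (round $S^6$)&\\\hline
$\so(7)$&$\g_2$ (round $S^7$)&\\\hline
\end{tabular}
\caption{The remaining subalgebras $\h\subset\g$, with $c$ in brackets.}
\label{tab:exc}
\end{table}

We quote the following facts on invariant trace-free tensors, that is, on the trivial mode.

\begin{prop}[\cite{L2,LL}]
\label{invariant}
On invariant trace-free symmetric $2$-tensors, $\LL>2E$ holds for $\e_7/\so(8)$, $\e_7/7\su(2)$, $\e_8/2\su(5)$ and $\e_8/2\so(8)$, and $\LL\geq2E$ holds for $\so(2n)/\R^n$ with $n\geq4$.
\end{prop}

\subsection{Proof of Theorem~\ref{main}}

The spaces of Table~\ref{tab:class} satisfy the hypotheses of Proposition~\ref{classical}. In the unitary cases $\eps=\frac N{N+1}c$, except for family III. There $\eps=\frac{k^2+l^2-2}{N^2-1}$, and the required bounds on $\eps$ follow from $2N\leq k^2+l^2\leq2N^2$. In the orthogonal cases, $4t(t+4)<N$ holds because either $t\leq1$ and $N\geq21$, or $t\leq\frac34$ and $N\geq16$, or $t\leq\frac54$ and $N\geq36$.

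The round spheres were treated in Sec.~\ref{sec:prelim}. For the other spaces of Table~\ref{tab:exc} we take the three kinds of modes in turn.

\paragraph{Generic modes.}
Let $H$ be a maximal torus. Then $\gamma$ and the highest weights of all spherical modules lie in the root lattice. As $\g$ is simply laced, a nonzero dominant weight of this lattice dominates the highest root and so has constant at least $1$. By \eqref{B}, $\Phi\geq2-1-4c>0$.

In the other cases $\h$ is semisimple and $c>0$, so $\g$ is not spherical. Neither is the minimal module \cite{MP}. Indeed, $27$ stays irreducible under $\su(3)$ and $\g_2$, and splits into three irreducible $9$-dimensional modules under $3\su(2)$. The module $56$ splits into two irreducible $28$-dimensional modules under $\su(3)$ and $\so(8)$, and into $(7,6)\oplus(1,14)$ under $\g_2\oplus\spp(3)$. It has no zero weight, which settles $7\su(2)$. For $\e_6$, $\e_7$ and $\e_8$ respectively, Sec.~\ref{sec:casimir} and Table~\ref{tab:exc} now give
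\[\Cas_\gamma+\Lambda\geq\tfrac{19}9,\ \tfrac94,\ \tfrac{13}5\qquad\text{and}\qquad1+4c\leq\tfrac{16}9,\ \tfrac{19}9,\ \tfrac73.\]
So $\Phi>0$ by \eqref{B}.

\paragraph{Quadratic modes.}
By \eqref{A}, $\Phi\geq\beta+(\mu-1-2c)$. For $\so(2n)/\R^n$ we have $\mu=\frac n{n-1}=1+2c$, so $\Phi\geq0$. Otherwise $\mu-1-2c$ is positive, with three exceptions. It is $0$ for $\e_7/(\g_2\oplus\spp(3))$, and $-\frac1{15}$ for $\e_8/\su(9)$ and $\e_8/(\e_6\oplus\su(3))$.

These three spaces are isotropy irreducible. So $\Sym^2_0\m$ has no $H$-fixed vector and $\beta>0$, which settles the first. For the regular subalgebras $\su(k)$ and $\e_6$ of $\e_8$, our Casimir operator is $\frac k{30}$ and $\frac{12}{30}$ times the one defined by their own Killing form. For $\su(9)$ this gives $\beta\geq\frac9{30}\cdot\frac{40}{81}>\frac1{15}$. For $\e_6\oplus\su(3)$ we have $\m=(27,3)\oplus(\overline{27},\overline3)$, so the $\e_6$-fixed part of $\Sym^2_0\m$ is the adjoint module of $\su(3)$. Hence $\beta\geq\min\{\frac3{30},\frac{12}{30}\cdot\frac{13}{18}\}>\frac1{15}$.

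\paragraph{The trivial mode.}
This mode does not occur on isotropy irreducible spaces. On the others, \eqref{B} gives $\Phi\geq\mu-1-4c$. This is positive if $c<\frac18$, $\frac5{36}$ or $\frac3{20}$ for $\e_6$, $\e_7$ or $\e_8$ respectively, and it is zero for $\e_6/3\su(2)$. What remains are the spaces of Proposition~\ref{invariant} and the two spaces $\e_8/\so(9)$.

For the latter it suffices to show that $3875$ is not spherical, since then $\Phi\geq\frac{31}{15}-\frac85>0$. We use its two branchings from \cite{MP}.
\begin{itemize}
\item Under $\su(9)$ its highest weights are $\omega_1+\omega_8$, $\omega_2+\omega_7$, $\omega_1+\omega_2$, $\omega_1+\omega_5$ and their duals. An $\so(9)$-fixed vector requires all coefficients to be even, by the Cartan--Helgason theorem \cite[Ch.~V, Thm.~4.1]{Hel}.
\item Under $\so(16)$ it is the sum of $\Sym^2_0\C^{16}$, $\Lambda^4\C^{16}$ and a summand of $\C^{16}\otimes\Sigma$, where $\Sigma$ is a half-spin module. The first has no $\so(9)$-fixed vector, by Schur's lemma. The second has none because $b_4(\mathbb{O}P^2)=0$. The third has none because $\Sigma$ restricts to $128$ or to $44\oplus84$.
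\end{itemize}
This completes the proof.\qed

\subsection{Discussion of results}

Theorem~\ref{main} confirms the expectation of \cite{S} that the families I, II, VII, IX, XV and XVI remain stable in high rank, and does the same for III with both factors of size at least $3$. For XVIIa it gives semistability for all $n\geq4$. It also proves the stability of $\su(27)/\e_6$, and of the families V, VI and X apart from their first members, all of which was left undecided there.

We have not re-examined the lists of potentially destabilizing modes which \cite{S} gives for the spaces outside our tables. Since those lists come from the refined estimate, they should be recomputed with Theorem~\ref{estimates}.

\end{document}
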